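\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}

\def\base{\lambda^2\beta\eta\pi*}
\def\Bool{\mathsf{Bool}}
\def\Nat{\mathsf{Nat}}
\def\true{\mathsf{true}}
\def\false{\mathsf{false}}
\def\id{\mathrm{id}}
\def\Par{\mathsf{Par}}
\def\Cl{\mathsf{Cl}}
\def\U{\mathcal{U}}
\def\sem#1{[\![#1]\!]}
\def\iter{\mathrm{iter}}
\def\cond#1#2#3{\mathrm{if}(#1;\,#2,\,#3)}
\def\out{\mathrm{out}}
\def\test{\mathrm{test}}
\def\nf{\mathrm{nf}}
\def\cut{\mathrm{cut}}
\def\law#1{\textup{(#1)}}
\def\ng{{\sim}}

\title[Undecidability of free theorems]{Undecidable extensional lambda-calculi with parametric terminal type and free theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

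\begin{abstract}
The polymorphic lambda-calculus with surjective pairing and terminal type has a decidable equational theory. Under parametricity, the type $\Pi X.(X\to X)$ is terminal too, and Akama left open whether this law has a confluent terminating rewriting system. We prove that the law makes equality undecidable, so no effective such system presents it. The same holds for the free theorem of any type $\Pi X.(\sigma_1\to\cdots\to\sigma_k\to X)$, alone or together with other free theorems.
We then prove a theorem of Rosser's kind: no consistent decidable theory contains the free theorem of the Church numerals, or the Yoneda isomorphism for the functor $(X\to B)\to B$. No induction or uniqueness rule is assumed, and the argument also applies to G\"odel's system T.
The two results differ in strength. The weakest of the laws, the initiality of $\Pi X.X$, is undecidable but has a consistent decidable extension.
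\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Parametricity~\cite{Reynolds} gives the polymorphic $\lambda$-calculus equations that $\beta\eta$-conversion lacks. They serve several purposes:
\begin{itemize}
\item Impredicative encodings acquire universal properties. For example, $\Pi X.(X\to X)$ becomes terminal and $\Pi X.X$ becomes initial~\cite{Hasegawa,PA}.
\item As \emph{free theorems}, they justify program transformations~\cite{Wadler}.
\item They make the second-order encoding of disjunction respect identity of proofs~\cite{TPP}.
\item They yield type isomorphisms that eliminate quantifiers~\cite{PT}.
\end{itemize}
We ask which of these equations can be built into a calculus whose equality remains decidable. Our base is $\base$, the extensional polymorphic $\lambda$-calculus with surjective pairing and a primitive terminal type $\top$. The closest earlier results are the following.
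\begin{itemize}
\item Completion. Curien and Di Cosmo~\cite{CD} decide $\base$ by a confluent, weakly normalizing rewriting system. Its rules refer to a decidable set $\mathit{Iso}(\top)$ of types isomorphic to $\top$.
\item Expansions. Di Cosmo and Kesner~\cite{DK} decide $\base$ by computing long normal forms.
\item Further universal properties. For simple types, equality stays decidable with extensional sums~\cite{Ghani} and an extensional empty type~\cite{Scherer}. It becomes undecidable if iteration on the natural numbers is required to be unique~\cite{OS}.
\item Fragments. Pistone and Tranchini~\cite{PT} use Yoneda isomorphisms to compute equivalence of programs in fragments of the polymorphic calculus.
\end{itemize}

Akama~\cite{Akama} studies the termination of Curien and Di Cosmo's system, and ends with the first step toward parametricity. He adds $\Pi X.(X\to X)$ to $\mathit{Iso}(\top)$, proposes a rule for the resulting critical pair, and observes that his reducibility method does not cover the extension. Its confluence~(CR) and strong normalization~(SN) are left open.

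We show that the obstacle lies in the equational theory itself, and that it is shared by free theorems in general.
\begin{enumerate}
\item The theory in which $\Pi X.(X\to X)$ is terminal is undecidable. So is every theory generated by free theorems, provided one of them concerns a type $\Pi X.(\sigma_1\to\cdots\to\sigma_k\to X)$. In these theories it is also undecidable whether a type is isomorphic to $\top$ (Theorem~\ref{thm:interval} and its corollaries).
\item For some free theorems, adding further equations cannot restore decidability. Every consistent theory that contains
\[
f\,(n\,P\,(g\circ f)\,a)=n\,Q\,(f\circ g)\,(f a)\qquad(n:\Pi X.(X\to X)\to X\to X)
\]
is undecidable. This covers every consistent extension of the theory of dinaturality~\cite{BFSS}, and every consistent theory with the Yoneda isomorphisms (Theorem~\ref{thm:rosser} and its corollary).
\item In contrast, there is a consistent decidable theory in which $\Pi X.X$ is initial (Theorem~\ref{thm:cl}).
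\end{enumerate}
We do not determine whether the terminal law, like the initial law, has a consistent decidable extension.

Section~\ref{sec:prelim} states the laws, shows how completion fails, and explains what an undecidability proof has to overcome. Section~\ref{sec:kripke} proves~(1). Section~\ref{sec:rosser} proves (2) and~(3). Appendix~\ref{sec:related} compares the proofs with related work.

\section{Preliminary}\label{sec:prelim}

\subsection{The equational theory and its parametric laws}

Types are generated by
\[
\varphi,\psi\ ::=\ X\mid\top\mid\varphi\times\psi\mid\varphi\to\psi\mid\Pi X.\varphi .
\]
Terms are explicitly typed. They are built from variables and $*^\top$ by pairing, projections, abstraction, application, type abstraction and type application. A \emph{context} $\Gamma$ is a finite set of typed term variables. The axioms of $\base$ are the well-typed instances of
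\begin{align*}
(\lambda x.u)v&=u[x:=v], & \lambda x.tx&=t\quad(x\text{ not free in }t),\\
\pi_i\langle u_1,u_2\rangle&=u_i, & \langle\pi_1t,\pi_2t\rangle&=t,\qquad\quad s^\top=*,\\
(\Lambda X.u)\varphi&=u[X:=\varphi], & \Lambda X.tX&=t\quad(X\text{ not free in }t).
\end{align*}

\begin{definition}\rm
A \emph{theory} is a set of equations $\Gamma\vdash t=u$, with $t$ and $u$ of the same type in $\Gamma$, such that:
\begin{enumerate}
\item it contains the axioms above and is an equivalence relation for each $\Gamma$;
\item it is compatible with every term former;
\item it is closed under substitution of types for type variables, and of terms typed in any context $\Delta$ for the variables of $\Gamma$.
\end{enumerate}
It is \emph{consistent} if it does not contain $x:X,\,y:X\vdash x=y$. It is \emph{decidable} if it is a recursive set.
\end{definition}

Every equation is equivalent, by abstraction, to one with the empty context. We put
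\[
\bot=\Pi X.X,\qquad \Bool=\Pi X.(X\to X\to X),\qquad \Nat=\Pi X.((X\to X)\to X\to X),
\]
and write $\true,\false$ for the two projections in $\Bool$.

Fix a type variable $X$. Let $\sigma(P,Q)$ be $\sigma$ with $P$ for the negative and $Q$ for the positive occurrences of $X$. For $g:P'\to P$ and $f:Q\to Q'$, define $\sigma(g,f):\sigma(P,Q)\to\sigma(P',Q')$ as follows. It is $f$ if $\sigma$ is $X$, and the identity if $\sigma$ is $\top$ or another variable. Otherwise,
\begin{align*}
(\sigma_1\times\sigma_2)(g,f)&=\lambda h.\langle\sigma_1(g,f)(\pi_1h),\ \sigma_2(g,f)(\pi_2h)\rangle,\\
(\sigma_1\to\sigma_2)(g,f)&=\lambda h.\ \sigma_2(g,f)\circ h\circ\sigma_1(f,g),\\
(\Pi Y.\sigma)(g,f)&=\lambda h.\Lambda Y.\ \sigma(g,f)(hY).
\end{align*}

\begin{definition}[Parametric laws]\label{def:laws}\rm
In the following, $A,B,C,P,Q$ are type variables.
\begin{description}
\item[(init)] $z:\bot,\ x:X,\ y:X\vdash x=y$.
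\item[(term)] $t:\Pi X.(X\to X)\vdash t=\Lambda X.\lambda x.x$.
\item[(din$_\sigma$)] $t:\Pi X.\sigma,\ f:P\to Q\vdash\sigma(\id,f)(tP)=\sigma(f,\id)(tQ)$.
\item[(roll)] $n:\Nat,\ f:P\to Q,\ g:Q\to P,\ a:P\vdash f(nP(g\circ f)a)=nQ(f\circ g)(fa)$.
\item[(yon)] $t:\Pi X.((A\to X)\to(X\to B)\to B),\ k:A\to C,\ o:C\to B\vdash{}$\\ $t\,C\,k\,o=t\,A\,\id\,(o\circ k)$.
\end{description}
\end{definition}

The law \law{init} says that $\bot$ is initial, and \law{term} says that $\Pi X.(X\to X)$ is terminal. We call \law{din$_\sigma$} the \emph{free theorem} of $\Pi X.\sigma$. It is the dinaturality law of \cite{BFSS,PA}. Unfolding the definition shows that \law{roll} is the free theorem of $\Nat$. The law \law{yon} says that the canonical map from $F(A)$ to $\Pi X.((A\to X)\to F(X))$ is an isomorphism for $F(X)=(X\to B)\to B$. It is an instance of the free theorem of the latter type.

\begin{lemma}\label{lem:implications}
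In every theory:
\begin{enumerate}
\item \law{din$_{X\to X}$} implies \law{term}, and \law{term} implies \law{init}.
\item If $\sigma$ is $\sigma_1\to\cdots\to\sigma_k\to X$ $(k\ge0)$, then \law{din$_\sigma$} implies \law{init}.
\item \law{yon} implies \law{roll}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The law \law{din$_{X\to X}$} reads $f\circ tP=tQ\circ f$. Take $P=\top$ and $f=\lambda w.x$, and apply both sides to $*$. We get $x=tQx$, hence \law{term}. Next, substitute $\Lambda X.\lambda w.zX$ for $t$ in \law{term}. We get $zX=x$, and likewise $zX=y$.

(2) Substitute $\Lambda X.\lambda x_1\cdots x_k.zX$ for $t$. We get $\lambda\vec x.f(zP)=\lambda\vec x.zQ$. Apply both sides to instances of $z$, and take $f=\lambda w.y$. Then $y=zQ$ for every $y:Q$.

(3) In \law{yon}, take $A=P$, $B=P\times Q$, $C=Q$, $k=f$, $o=\lambda q.\langle gq,q\rangle$, and
\[
t=\Lambda X.\lambda k'o'.\ o'\bigl(nX(k'\circ\pi_1\circ o')(k'a)\bigr).
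\]
The equation becomes $o(nQ(f\circ g)(fa))=o(f(nP(g\circ f)a))$. Apply $\pi_2$.
\end{proof}

By (1), the law \law{term} would be inconsistent if a variable of type $\bot$ were always available. This is why our equations carry contexts, as in~\cite{MMMS}.

\subsection{Failure of the first completion step}

The rule $(g_{aux})$ of \cite{Akama} rewrites $s^{X\to X}[X:=\varphi]$ to $\lambda x^\varphi.x$ when the two terms differ. It requires that $\varphi\notin\mathit{Iso}(\top)$ and that $X$ is not free in the type of a free variable of $s$. The resulting system is neither CR nor SN. Let $z:\bot$, and let $Y$ be a type variable.

The term $(\Lambda X.\lambda w^X.zX)\,Y\,x$ reduces to the two distinct normal forms $zY$ and $x$. Also, $(g_{aux})$ rewrites $z(\varphi\to\varphi)$ to the identity, so $z$ acts as a variant of Girard's operator $J$~\cite{HM}. Put
\[
\psi=\Pi X.(X\to Y),\qquad \omega=\lambda x^\psi.\,x\psi x,\qquad D=\Lambda X.\ z\bigl((\psi\to Y)\to X\to Y\bigr)\,\omega .
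\]
Then $D:\psi$, and
\[
D\psi D\ \to\ z\bigl((\psi\to Y)\to\psi\to Y\bigr)\,\omega\,D\ \to\ (\lambda x.x)\,\omega\,D\ \to\ \omega D\ \to\ D\psi D .
\]
Both examples live in a context where all terms are equal. One might therefore try to complete the system by a rule that recognizes such contexts. Section~\ref{sec:kripke} shows that no effective completion exists.

\subsection{Essence of the undecidability proof}\label{subsec:essence}

Say that $\Gamma$ \emph{collapses} in a theory if the theory contains $\Gamma\vdash\true=\false$. Under \law{init}, a context collapses if it proves $\bot$. Provability in the polymorphic calculus is undecidable~\cite{Lob}, but this does not settle our problem, since a context can collapse without proving $\bot$.

For example, let $d:\Pi X.(((X\to\bot)\to\bot)\to X)$. This hypothesis is classically true, so it does not prove $\bot$. For $x,y:X$, the law \law{init} gives $\lambda k.kx=\lambda k.ky$. Hence, by \law{term},
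\[
x=dX(\lambda k.kx)=dX(\lambda k.ky)=y .
\]

So we need hypotheses that either prove $\bot$ or are true in a nontrivial parametric model. We use hypotheses $H\to\bot$, where $H$ encodes a first-order sentence. The encoding is relativized to a few type variables, called guards. When the guards denote mere propositions, a parametric Kripke model evaluates $H$ by ordinary Kripke forcing. An infinite stack of copies of one countermodel then makes $H$ empty at every world.

\section{Undecidability proof by relativized Kripke relations}\label{sec:kripke}

Let $\U$ be the set of untyped $\lambda$-terms modulo $\beta$-conversion. For $a\in\U$, put $\pi_ia=a(\lambda x_1x_2.x_i)$. The \emph{erasure} $|t|\in\U$ of a term $t$ deletes types, type abstractions and type applications. It reads $\langle u,v\rangle$ as $\lambda p.p|u||v|$, the projections as above, and $*$ as $\lambda x.x$.

\begin{definition}\rm
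Let $W$ be a poset. A \emph{$W$-relation} is a family $R=(R_w)_{w\in W}$ of subsets of $\U^2$ such that:
\begin{description}
\item[(R1)] if $w\le v$, then $R_w\subseteq R_v$;
\item[(R2)] if $(a,b),(a',b),(a',b')\in R_w$, then $(a,b')\in R_w$.
\end{description}
Let $\rho$ assign $W$-relations to the type variables. Put $\sem X\rho=\rho(X)$ and
\begin{align*}
(\sem\top\rho)_w&=\U^2,\\
(\sem{\varphi_1\times\varphi_2}\rho)_w&=\{(a,b)\mid(\pi_ia,\pi_ib)\in(\sem{\varphi_i}\rho)_w\text{ for }i=1,2\},\\
(\sem{\varphi\to\psi}\rho)_w&=\{(a,b)\mid\forall v\ge w\ \forall(c,d)\in(\sem\varphi\rho)_v.\ (ac,bd)\in(\sem\psi\rho)_v\},\\
(\sem{\Pi X.\varphi}\rho)_w&=\textstyle\bigcap_R\,(\sem\varphi\rho[X:=R])_w ,
\end{align*}
where $R$ ranges over all $W$-relations.
\end{definition}

The use of (R2) is taken from Krishnaswami and Dreyer~\cite{KD}. Each clause preserves (R1) and (R2), so $\sem\varphi\rho$ is a $W$-relation. By induction on $\varphi$,
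\begin{equation}\label{eq:subst}
\sem{\varphi[X:=\psi]}\rho=\sem\varphi\rho[X:=\sem\psi\rho].
\end{equation}

\begin{definition}\rm
Two assignments $\gamma,\delta$ of elements of $\U$ to the variables of $\Gamma$ are \emph{related at $w$} if $(\gamma x,\delta x)\in(\sem\psi\rho)_w$ for each $x:\psi$ in $\Gamma$. An equation $\Gamma\vdash t=u$ of type $\varphi$ belongs to $\Par$ if $(|t|\gamma,|u|\delta)\in(\sem\varphi\rho)_w$ for all $W,\rho,w$ and all $\gamma,\delta$ related at $w$.
\end{definition}

\begin{lemma}\label{lem:par}
$\Par$ is a theory, and it contains all the laws of Definition~\ref{def:laws}.
\end{lemma}

\begin{proof}
We first check compatibility. The cases of a variable, $*$, pairing, projection and application follow from the definitions. For an abstraction, let $v\ge w$ and let $(c,d)$ be related at $v$. By (R1), $\gamma$ and $\delta$ are related at $v$. Extend them by $c$ and $d$, and use the premise. For a type abstraction over $X$, the relatedness of $\gamma$ and $\delta$ does not depend on $\rho(X)$. For a type application, use~\eqref{eq:subst}.

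Hence $\Par$ is reflexive, by induction on terms. Reflexivity and \eqref{eq:subst} give closure under substitution. Symmetry follows from (R2) applied to
\[
(|u|\gamma,|u|\delta),\quad(|t|\gamma,|u|\delta),\quad(|t|\gamma,|t|\delta).
\]
Transitivity, for $t=u$ and $u=s$, follows from (R2) applied to
\[
(|t|\gamma,|u|\delta),\quad(|u|\gamma,|u|\delta),\quad(|u|\gamma,|s|\delta).
\]
In the three $\beta$-axioms and the $\eta$-axiom for $\Pi$, both sides have the same erasure. The other axioms hold because membership at a function type depends only on applications, membership at a product type depends only on projections, and $\sem\top\rho$ is full.

It remains to check \law{din$_\sigma$}, which implies the other laws. Let $(t_1,t_2)$ be related at $w$ in the type $\Pi X.\sigma$, and let $(f_1,f_2)$ be related at $w$ in $P\to Q$. Put
\[
R_v=\{(a,b)\mid(f_1a,b)\in\rho(Q)_v\}.
\]
This is a $W$-relation. At $w$, the pair $(\id,f_2)$ maps $\rho(P)$ into $R$, the pair $(f_1,\id)$ maps $R$ into $\rho(Q)$, and $(t_1,t_2)$ lies in $\sem\sigma\rho[X:=R]$. For a fresh type variable $X'$, apply reflexivity to the term
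\[
g:P\to X',\ \ g':X'\to Q,\ \ h:\sigma(X',X')\ \vdash\ \sigma(g,g')h\ :\ \sigma(P,Q).
\]
Interpret $X'$ by $R$, and $g,g',h$ by the three pairs just listed. The two resulting elements are the erasures of the two sides of \law{din$_\sigma$}.
\end{proof}

We next compare the model with Kripke forcing. Let $V$ be a poset, and let $\nu$ assign upward closed subsets of $V$ (\emph{upsets}) to the type variables. Put
\begin{gather*}
\|X\|\nu=\nu(X),\qquad
\|\Pi Y.\varphi\|\nu=\textstyle\bigcap_{U\text{ upset}}\|\varphi\|\nu[Y:=U],\\
\|\varphi\to\psi\|\nu=\{w\mid\forall v\ge w.\ v\in\|\varphi\|\nu\Rightarrow v\in\|\psi\|\nu\}.
\end{gather*}
We say that $\varphi$ \emph{holds at} $w$ if $w\in\|\varphi\|\nu$.

\begin{definition}[Guarded]\rm
Fix seven type variables $G,O,K_1,K_2,Z_1,Z_2,Z_3$, called \emph{guards}. We write $\vec G$ for this list. The \emph{guarded} types are generated as follows.
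\begin{enumerate}
\item A guard is guarded.
\item If $\chi$ is guarded, and $\psi$ is guarded or a variable, then $\psi\to\chi$ is guarded.
\item If $\chi$ is guarded and $Y$ is not a guard, then $\Pi Y.\chi$ is guarded.
\end{enumerate}
\end{definition}

\begin{lemma}[Relativization]\label{lem:relativization}
Let $\chi_0$ be a guarded type whose free variables are guards. Suppose that $v_0\notin\|\chi_0\|\nu$ for some $V$, $\nu$ and $v_0\in V$. Order $W=\mathbb N\times V$ lexicographically. Then $\sem{\Pi\vec G.\chi_0}$ is empty at every world of $W$.
\end{lemma}

\begin{proof}
Fix $n$. For an upset $U$ of $V$, let $\widehat U$ be the $W$-relation that equals $\U^2$ at $(m,v)$ if $m>n$, or if $m=n$ and $v\in U$, and is empty elsewhere. Call $\rho$ \emph{adapted} if it sends each guard $X$ to $\widehat{\nu(X)}$. For such a $\rho$, put
\[
\bar\rho(X)=\{v\mid\rho(X)_{(n,v)}\ne\emptyset\}.
\]
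This is an upset, and it equals $\nu(X)$ if $X$ is a guard.

We claim that for guarded $\chi$ and adapted $\rho$, the relations $\sem\chi\rho$ and $\widehat{\|\chi\|\bar\rho}$ agree at all $(m,v)$ with $m\ge n$. We use induction on $\chi$.
\begin{enumerate}
\item For a guard, this holds by definition.
\item Consider $\psi\to\chi$. Whether $\psi$ is guarded or a variable, $\sem\psi\rho$ is nonempty at $(n,v)$ exactly when $v\in\|\psi\|\bar\rho$. At the worlds under consideration, $\sem\chi\rho$ is full or empty. So $\sem{\psi\to\chi}\rho$ is full at $w$ if $\sem\chi\rho$ is full at every $w'\ge w$ where $\sem\psi\rho$ is nonempty, and it is empty otherwise. The worlds with $m>n$ impose no condition. What remains is the clause for $\|\psi\to\chi\|$.
\item Consider $\Pi Y.\chi$. Every $\rho[Y:=R]$ is adapted. As $R$ varies, the upset associated with $Y$ ranges over all upsets of $V$, because $\widehat U$ gives $U$.
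\end{enumerate}
By the claim, $\sem{\chi_0}\rho$ is empty at $(n,v_0)$ for adapted $\rho$. Hence so is $\sem{\Pi\vec G.\chi_0}$. Every world lies below $(n,v_0)$ for some $n$, so (R1) finishes the proof.
\end{proof}

Consider first-order formulas built from one binary predicate $r$ by $\to$, $\forall$ and falsity $\mathsf f$, without equality or function symbols. Validity of such sentences is undecidable, by Kalm\'ar's theorem (see~\cite{BGG}). With each individual variable $y$ we associate a type variable $Y$ that is not a guard.

\begin{definition}[Encoding]\rm
Write $\ng\varphi$ for $\varphi\to G$. For $j=1,2,3$, put
\[
\square_j(Y,Y')\ =\ G\to\bigl((Y\to O)\to K_1\bigr)\to\bigl((Y'\to O)\to K_2\bigr)\to Z_j .
\]
Translate formulas into guarded types by
\begin{gather*}
r(y,y')^\circ=\ng\ng\square_1(Y,Y'),\qquad \mathsf f^\circ=G,\qquad(\theta\to\theta')^\circ=\theta^\circ\to\theta'^\circ,\\
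(\forall y.\theta)^\circ=\Pi Y.\bigl(\square_2(Y,Y)\to\ng\square_3(Y,Y)\to\theta^\circ\bigr).
\end{gather*}
For a sentence $\theta$, let $H_\theta$ be the closed type $\Pi\vec G.(\forall y_0.\theta)^\circ$, where $y_0$ is a fresh variable.
\end{definition}

\begin{lemma}\label{lem:valid}
If $\theta$ is valid, then there is a closed term of type $H_\theta$.
\end{lemma}

\begin{proof}
Call $\chi$ \emph{stable} if $\ng\ng\chi\to\chi$ is inhabited. The types $G$ and $\ng\psi$ are stable. If $\chi$ is stable, then so are $\psi\to\chi$ and $\Pi Y.\chi$. Hence the translation of every formula is stable.

By completeness, $\theta$ has a natural deduction proof using the rules for $\to$ and $\forall$ and double negation elimination. We may assume that each free variable in the proof is $y_0$ or the eigenvariable of a later $\forall$-introduction. Translate the proof rule by rule.
\begin{itemize}
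\item The rules for $\to$ become abstraction and application.
\item Double negation elimination becomes stability.
\item A $\forall$-introduction on $y$ abstracts $Y$ and two hypotheses, of types $\square_2(Y,Y)$ and $\ng\square_3(Y,Y)$.
\item A $\forall$-elimination at $y$ applies to $Y$ and these two hypotheses. They are in scope by our assumption on free variables.
\end{itemize}
Finally, abstract $Y_0$, its two hypotheses, and $\vec G$.
\end{proof}

\begin{lemma}\label{lem:invalid}
If $\theta$ is not valid, then $(\forall y_0.\theta)^\circ$ fails at some world of some poset.
\end{lemma}

\begin{proof}
Let $(M,S_1)$ be a structure in which $\theta$ is false. Let $S_2$ be equality on $M$, and let $S_3=\emptyset$. The poset $V$ has four kinds of worlds:
\begin{itemize}
\item the \emph{elements} $a\in M$;
\item the \emph{$i$-ports} $(a,i)$, for $a\in M$ and $i=1,2$;
\item the \emph{$j$-tuples} $(j,a,b)$, for $j=1,2,3$ and $(a,b)\in M^2\setminus S_j$;
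\item a least world $\varepsilon$.
\end{itemize}
The rest of the order is generated by $(j,a,b)<(a,1)<a$ and $(j,a,b)<(b,2)<b$. Interpret the guards by the following upsets.
\begin{itemize}
\item $G$ holds everywhere except at $\varepsilon$, and $O$ holds nowhere.
\item $K_i$ holds exactly at the elements and the $(3-i)$-ports.
\item $Z_j$ holds everywhere except at $\varepsilon$ and the $j$-tuples.
\end{itemize}

Let $Y,Y'$ denote arbitrary upsets. Every world lies below an element. So $Y\to O$ fails at $w$ exactly when some element above $w$ is in $Y$. Let $t=(j,a,b)$. The only worlds $\ge t$ outside $K_1$ are $t$ and $(a,1)$. Hence $(Y\to O)\to K_1$ holds at $t$ exactly when $a\in Y$. Likewise, $(Y'\to O)\to K_2$ holds at $t$ exactly when $b\in Y'$. The worlds in $G$ but not in $Z_j$ are the $j$-tuples. Therefore
\begin{equation}\label{eq:box}
\square_j(Y,Y')\text{ holds at }\varepsilon\iff(Y\cap M)\times(Y'\cap M)\subseteq S_j .
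\end{equation}

A type $\ng\psi$ holds at $\varepsilon$ exactly when $\psi$ does not. So, by \eqref{eq:box}, the two types $\square_2(Y,Y)$ and $\ng\square_3(Y,Y)$ both hold at $\varepsilon$ exactly when $Y\cap M$ is a singleton. Every singleton of $M$ is an upset.

The translation of any formula ends in $G$, so it holds at all worlds other than $\varepsilon$. The implications introduced by the translation are thus evaluated classically at $\varepsilon$. Induction on the formula $\theta'$ now gives the following: if $Y\cap M=\{a_y\}$ for each free variable $y$ of $\theta'$, then $\theta'^\circ$ holds at $\varepsilon$ exactly when $\theta'$ is true in $(M,S_1)$ under $y\mapsto a_y$. Take $\theta'=\forall y_0.\theta$.
\end{proof}

\begin{theorem}\label{thm:interval}
Let $T$ be a theory that contains \law{init} and is contained in $\Par$. Then a sentence $\theta$ is valid if and only if $T$ contains the equation
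\[
E_\theta:\qquad h:H_\theta\to\bot\ \vdash\ \true=\false .
\]
Hence $T$ is undecidable.
\end{theorem}

\begin{proof}
Suppose that $\theta$ is valid. Lemma~\ref{lem:valid} gives a closed $p:H_\theta$. Substituting $hp$ for $z$ in \law{init} gives $E_\theta$.

Suppose that $\theta$ is not valid. By Lemmas~\ref{lem:invalid} and~\ref{lem:relativization}, there is a nonempty poset $W$ over which $\sem{H_\theta}$ is empty at every world. Then $\sem{H_\theta\to\bot}$ is full, so there are related assignments for $h$. But $(|\true|,|\false|)$ is not in $\sem\Bool$ at any world. To see this, interpret the bound type variable by the constant family of equality on $\U$, and apply both terms to two distinct variables. So $E_\theta\notin\Par$, and hence $E_\theta\notin T$.
\end{proof}

\begin{corollary}\label{cor:laws}
The theory generated by \law{term} is undecidable. So is the theory generated by any set of free theorems that includes \law{din$_\sigma$} for some $\sigma$ of the form $\sigma_1\to\cdots\to\sigma_k\to X$.
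\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:implications} and~\ref{lem:par}, Theorem~\ref{thm:interval} applies.
\end{proof}

\begin{corollary}\label{cor:rewriting}
Let $T$ be as in Theorem~\ref{thm:interval}.
\begin{enumerate}
\item It is undecidable whether a closed type is isomorphic to $\top$ in $T$.
\item Let $\to$ be a recursively enumerable relation on closed terms whose normal forms are recursively enumerable, and whose conversion relation is $T$. Then $\to$ is not both CR and weakly normalizing.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Consider $\tau=(H_\theta\to\bot)\to\Bool$, which is inhabited. If $\theta$ is valid, then any $u,v:\tau$ satisfy $uh=vh$ by \law{init}, so $u=v$. Thus $\tau$ is isomorphic to $\top$. Conversely, if $\tau$ is isomorphic to $\top$, then $\lambda h.\true=\lambda h.\false$, so $\theta$ is valid.

(2) Otherwise we could decide $T$ by searching for normal forms of both sides of an equation and comparing them.
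\end{proof}

\section{Essential undecidability proof by the rolling law}\label{sec:rosser}

Theorem~\ref{thm:interval} leaves room for a decidable theory that is not contained in $\Par$. We now exclude this when \law{roll} holds. Throughout the proof, equality is that of a fixed theory containing \law{roll}.

Let $0$ and $S$ be the Church zero and successor, and let $\bar j=S^j0$ and $1=\bar1$. For $n:\Nat$, $s:\varphi\to\varphi$ and $a,x,y:\varphi$, put
\[
\iter(n;s,a)=n\,\varphi\,s\,a,\qquad \cond nxy=\iter(n;\lambda w.x,y).
\]
Thus $\cond0xy=y$ and $\cond{Sn}xy=x$. The law \law{roll} reads
\begin{equation}\label{eq:roll}
f(\iter(n;g\circ f,a))=\iter(n;f\circ g,fa).
\end{equation}

\begin{lemma}[Case analysis]\label{lem:case}
\begin{enumerate}
\item $f(\cond nxy)=\cond n{fx}{fy}$.
\item Suppose that the variable $z:\Nat$ occurs in $u$ and $v$ only as the first argument of $\mathrm{if}$. If $u[z:=0]=v[z:=0]$ and $u[z:=1]=v[z:=1]$, then $u=v$.
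\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $g=\lambda w.x$ in \eqref{eq:roll}.

(2) Let $z'=\cond z10$. By (1) with $f=\lambda m.\cond mxy$, we have $\cond{z'}xy=\cond zxy$. Hence $u=u[z:=z']$. By (1) with $f=\lambda z.u$,
\[
u=\cond z{u[z:=1]}{u[z:=0]}.
\]
The same holds for $v$.
\end{proof}

The next lemma replaces induction on $n$. It applies when every state, reachable or not, is good after a fixed number of steps.

\begin{lemma}\label{lem:eventually}
Let $s:A\to A$, $\out:A\to\Nat$ and $a_0:A$ be closed terms, and let $k\ge1$. Suppose that
\begin{enumerate}
\item $\out(s^ia_0)=0$ for all $i\ge0$; and
\item $\out(s^ka)=0$ for a variable $a$.
\end{enumerate}
Put $\test=\lambda a.\cond{\out\,a}10$. Then $\test(\iter(n;s,a_0))=0$ for a variable $n$.
\end{lemma}

\begin{proof}
Define $d_0=\lambda a.0$ and $d_{i+1}=\lambda a.\cond{\out\,a}1{d_i(sa)}$, and let $d=d_k$. So $d\,a$ tests the outputs of $a,sa,\ldots,s^{k-1}a$. By the two hypotheses,
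\begin{equation}\label{eq:d}
d(s^ia_0)=0,\qquad d(s^ka)=0,\qquad d\,a=\cond{\out\,a}1{d(sa)}.
\end{equation}
The last equation holds because the one additional test, of $\out(s^ka)$, evaluates to $0$. For a variable $a$, write $c_j=\out(s^ja)$ and $m_j=d(s^ja)$. By \eqref{eq:d} and Lemma~\ref{lem:case}~(1),
\begin{equation}\label{eq:m}
\cond{m_j}xy=\cond{c_j}x{\cond{m_{j+1}}xy}.
\end{equation}
For $0\le j\le k$, put
\[
e_j=\lambda a.\cond{m_j}{a_0}a .
\]
By \eqref{eq:d}, we have $e_k=\id$ and $e_j(s^ia_0)=s^ia_0$. We verify three further equations, for $j<k$:
\begin{equation}\label{eq:three}
e_{j+1}\circ e_j=e_j,\qquad e_j\circ s\circ e_{j+1}=s\circ e_{j+1},\qquad \test(e_0a)=0 .
\end{equation}
In each computation, the first step uses Lemma~\ref{lem:case}~(1). The removal of a redundant test is an instance of an equation given by Lemma~\ref{lem:case}~(2). For the first equation, using \eqref{eq:m} twice,
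\begin{align*}
e_{j+1}(e_ja)&=\cond{m_j}{a_0}{\cond{m_{j+1}}{a_0}a}\\
&=\cond{c_j}{a_0}{\cond{m_{j+1}}{a_0}{\cond{m_{j+1}}{a_0}a}}\\
&=\cond{c_j}{a_0}{\cond{m_{j+1}}{a_0}a}\ =\ e_ja .
\end{align*}
For the second, since $d(s^j(sa))=m_{j+1}$,
\begin{align*}
e_j(s(e_{j+1}a))&=\cond{m_{j+1}}{sa_0}{\cond{m_{j+1}}{a_0}{sa}}\\
&=\cond{m_{j+1}}{sa_0}{sa}\ =\ s(e_{j+1}a).
\end{align*}
For the third,
\[
\test(e_0a)=\cond{m_0}0{\cond{c_0}10}=\cond{c_0}0{\cond{m_1}0{\cond{c_0}10}}=0 .
\]

Now put $b_j=\iter(n;s\circ e_j,a_0)$. Apply \eqref{eq:roll} with $f=e_j$ and $g=s\circ e_{j+1}$. By \eqref{eq:three}, we have $g\circ f=s\circ e_j$ and $f\circ g=s\circ e_{j+1}$. Also $fa_0=a_0$. Hence $b_{j+1}=e_jb_j$, and so
\[
\iter(n;s,a_0)=b_k=e_{k-1}(\cdots(e_1(e_0b_0))\cdots)=e_0b_0 .
\]
The last step uses the first equation of \eqref{eq:three} repeatedly. The third equation of \eqref{eq:three} gives the conclusion.
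\end{proof}

\begin{theorem}\label{thm:rosser}
Every consistent theory that contains \law{roll} is undecidable, already for equations between closed terms of type $\Nat\to\Nat$.
\end{theorem}

\begin{proof}
For $b=0,1$, let $I_b$ be the set of Turing machines that halt on the empty input with output $b$. No recursive set contains $I_0$ and is disjoint from $I_1$~\cite{Kleene}.

Primitive recursive functions are representable on numerals. So from a machine $\mathcal M$ we can compute a closed term $\mu:\Nat\to\Nat\to\Nat$ with the following property. If $\mathcal M\in I_b$ halts at step $h$, then for a variable $x$,
\[
\mu\,\bar j\,x=x\quad(j<h),\qquad\qquad\mu\,\bar h\,x=\bar b .
\]
Indeed, take $\mu=\lambda jx.\cond{\mathit{run}\,j}x{\mathit{ans}\,j}$, where $\mathit{run}$ and $\mathit{ans}$ represent the status and the output of $\mathcal M$ after $j$ steps. Put
\begin{gather*}
A=(\Nat\to\Nat\to\Nat)\to\Nat,\qquad a_0=\lambda f.0,\\
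s=\lambda af.\ f\,0\,\bigl(a\,(\lambda j.f(Sj))\bigr),\qquad \out=\lambda a.\,a\mu .
\end{gather*}
By induction on $i$, using only $\beta$-conversion,
\begin{equation}\label{eq:unfold}
\out(s^ia)=\mu\,\bar0\,\Bigl(\mu\,\bar1\,\bigl(\cdots\mu\,\overline{i-1}\,\bigl(a(\lambda j.\mu(S^ij))\bigr)\cdots\bigr)\Bigr)\qquad(i\ge1).
\end{equation}
Consider the equation
\[
E_{\mathcal M}:\qquad\vdash\ \lambda n.\test(\iter(n;s,a_0))=\lambda n.0 .
\]

Suppose that $\mathcal M\in I_0$ halts at step $h$. By \eqref{eq:unfold}, $\out(s^ia)=0$ for all $i>h$ and a variable $a$. For $i\le h$, we have $\out(s^ia_0)=0$, because $a_0$ returns $0$. So Lemma~\ref{lem:eventually} applies with $k=h+1$, and the theory contains $E_{\mathcal M}$.

Suppose that $\mathcal M\in I_1$ halts at step $h$. Applying both sides of $E_{\mathcal M}$ to $\overline{h+1}$ gives $1=0$, and then $x=\cond1xy=\cond0xy=y$. So a consistent theory does not contain $E_{\mathcal M}$.

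Hence the set of machines $\mathcal M$ for which the theory contains $E_{\mathcal M}$ is not recursive.
\end{proof}

\begin{corollary}\label{cor:yoneda}
No consistent decidable theory contains \law{yon}. In particular, none contains all the free theorems.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:implications}~(3) and Theorem~\ref{thm:rosser}.
\end{proof}

\begin{remark}\rm
The proof of Theorem~\ref{thm:rosser} uses only simple types over $\Nat$, the computation rules of $\iter$, the representability of primitive recursive functions, and~\eqref{eq:roll}. So it applies word for word to G\"odel's system T with products, where $\Nat$ and $\iter$ are primitive. Every consistent extension of that system by~\eqref{eq:roll} is undecidable.
\end{remark}

\subsection{A decidable theory with parametric initial type}

We show that Theorem~\ref{thm:interval} needs an upper bound on $T$, and that \law{roll} cannot be replaced by \law{init} in Theorem~\ref{thm:rosser}.

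Read types as quantified Boolean formulas, with $\top$ as truth and $\times$ as conjunction. Call a context \emph{void} if no Boolean valuation makes all its types true. This property is decidable. By induction on typing, if $\Gamma\vdash t:\varphi$, then every valuation that satisfies $\Gamma$ satisfies $\varphi$. Consequently:
\begin{equation}\label{eq:void}
\text{if an instance of a void context is inhabited in $\Delta$, then $\Delta$ is void.}
\end{equation}
Here an \emph{instance} is the result of a type substitution, and it is \emph{inhabited in $\Delta$} if each of its types has a term in $\Delta$.

For a term typed in $\Gamma$, the \emph{context of a subterm occurrence} is $\Gamma$ together with the term variables bound above it. Let $\Cl$ be the equivalence generated by the conversions of $\base$ and by \emph{void replacements}. A void replacement exchanges a subterm whose context is void for any term of the same type in that context. By \eqref{eq:void}, these steps are preserved by substitution. So $\Cl$ is a theory, and it contains \law{init}.

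We use the following result of \cite{DK}: every term $t$ is equal in $\base$ to a unique long normal form $\nf(t)$, which is computable. A long normal form of type $\top$, $\varphi\times\psi$, $\varphi\to\psi$ or $\Pi X.\varphi$ is, respectively, $*$, a pair, an abstraction or a type abstraction of long normal forms. A long normal form whose type is a variable is a term variable followed by projections, type applications, and applications to long normal forms.

\begin{theorem}\label{thm:cl}
The theory $\Cl$ is consistent and decidable.
\end{theorem}

\begin{proof}
For $t$ typed in $\Gamma$, let $\cut(t)$ be $\nf(t)$ with a hole in place of each maximal subterm whose context is void. We claim that $\Cl$ contains $\Gamma\vdash t=u$ exactly when $\cut(t)=\cut(u)$. This gives decidability. It also gives consistency, since $x:X,\,y:X$ is not void.

Suppose that $\cut(t)=\cut(u)$. The type and the context of each hole are determined by $\Gamma$, the type of $t$, and the part of the term outside the holes. So $\nf(t)$ and $\nf(u)$ differ by void replacements.

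Conversely, conversions of $\base$ do not change $\cut$, so it suffices to treat one void replacement. Let $t=C[s]$ and $u=C[s']$, where $s,s':\psi$ have the void context $x_1:\varphi_1,\ldots,x_m:\varphi_m$. Let $\vec X$ list the type variables free in this context, in $s$, or in $s'$. Take a fresh variable
\[
h:\Pi\vec X.(\varphi_1\to\cdots\to\varphi_m\to\psi),
\]
and put $t_h=C[h\vec X\vec x]$. The type of $h$ is closed and true as a Boolean formula. So adding $h$ to a context does not affect whether it is void.

In $\nf(t_h)$, each occurrence of $h$ is applied to types and then to terms that inhabit an instance of $\varphi_1,\ldots,\varphi_m$. By \eqref{eq:void}, the context of this occurrence is void. Hence $h$ does not occur in $\cut(t_h)$.

The term $t$ is $\beta$-equal to $t_h[h:=\Lambda\vec X.\lambda\vec x.s]$. Perform this substitution in $\nf(t_h)$. It changes only subterms at the holes of $\cut(t_h)$. Normalizing each of these in place gives a long normal form, which must be $\nf(t)$. Thus $\cut(t)=\cut(t_h)$. In the same way, $\cut(u)=\cut(t_h)$.
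\end{proof}

The theory $\Cl$ does not contain \law{term}, because the context of the example in Subsection~\ref{subsec:essence} is not void. Whether some consistent decidable theory contains \law{term} remains open. By Theorem~\ref{thm:interval}, such a theory would have to contain an equation that fails in a parametric Kripke model. By Theorem~\ref{thm:rosser}, it could not contain the free theorem of $\Nat$.

\appendix

\section{Empty types, uniqueness rules and dinaturality}\label{sec:related}

It is a familiar observation that an extensional empty type turns inhabitation into an equality problem. See \cite{Scherer} for simple types, where both problems are decidable, and \cite[Remark~3.4]{CH} for dependent types, where they are not. The interaction of empty types with polymorphic equality was studied by Meyer, Mitchell, Moggi and Statman~\cite{MMMS}. The implication from validity to $E_\theta$ in Theorem~\ref{thm:interval} is an instance of this observation. The converse is the new part, as Subsection~\ref{subsec:essence} explains.

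Predicate logic was embedded in second-order intuitionistic propositional logic by Gabbay~\cite{Gabbay} and L\"ob~\cite{Lob}. S{\o}rensen and Urzyczyn~\cite{SU} gave a syntactic embedding, and Kremer~\cite{Kremer} coded relations in Kripke frames with quantification over all upsets. Our encoding belongs to this line of work, and its logical part is the usual negative translation. We chose the guarded form so that Lemma~\ref{lem:relativization} transfers a countermodel to a parametric model of terms. The proof of dinaturality from a graph relation in Lemma~\ref{lem:par} is the standard one~\cite{PA,Wadler}.

Okada and Scott~\cite{OS} proved undecidability for iteration with a uniqueness principle, expressed by Mal'cev operators. Uniqueness implies~\eqref{eq:roll}, since both sides of \eqref{eq:roll} satisfy the same recursion in $n$. Theorem~\ref{thm:rosser} assumes only this one unconditional consequence, and it covers all consistent extensions. Lemma~\ref{lem:eventually} is what makes this possible: it moves a test out of an iteration by finitely many exchanges of $g\circ f$ for $f\circ g$.

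Pistone and Tranchini~\cite{PT} compute equivalence in fragments where Yoneda isomorphisms remove the quantifiers. Corollary~\ref{cor:yoneda} shows that some such restriction is unavoidable. This is so even though the type in \law{yon} becomes isomorphic to the simple type $(A\to B)\to B$.

\begin{thebibliography}{99}

\bibitem{Akama} Y.~Akama, \emph{Confluent terminating extensional lambda-calculi with surjective pairing and terminal type}, arXiv preprint, May 2018.

\bibitem{BFSS} E.~S. Bainbridge, P.~J. Freyd, A.~Scedrov and P.~J. Scott, \emph{Functorial polymorphism}, Theoret. Comput. Sci. 70 (1990), 35--64.

\bibitem{BGG} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich, \emph{The Classical Decision Problem}, Springer, 1997.

\bibitem{CH} E.~Cavallo and J.~H\"ofer, \emph{Univalence without function extensionality}, arXiv:2605.00812, 2026.

\bibitem{CD} P.-L. Curien and R.~Di~Cosmo, \emph{A confluent reduction for the $\lambda$-calculus with surjective pairing and terminal object}, J. Funct. Programming 6 (1996), 299--327.

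\bibitem{DK} R.~Di~Cosmo and D.~Kesner, \emph{Rewriting with extensional polymorphic $\lambda$-calculus}, CSL '95, LNCS 1092, Springer, 1996.

\bibitem{Gabbay} D.~M. Gabbay, \emph{On 2nd order intuitionistic propositional calculus with full comprehension}, Arch. Math. Logik Grundlagenforsch. 16 (1974), 177--186.

\bibitem{Ghani} N.~Ghani, \emph{$\beta\eta$-equality for coproducts}, TLCA '95, LNCS 902, Springer, 1995.

\bibitem{HM} R.~Harper and J.~C. Mitchell, \emph{Parametricity and variants of Girard's $J$ operator}, Inform. Process. Lett. 70 (1999), 1--5.

\bibitem{Hasegawa} R.~Hasegawa, \emph{Categorical data types in parametric polymorphism}, Math. Structures Comput. Sci. 4 (1994), 71--109.

\bibitem{Kleene} S.~C. Kleene, \emph{A symmetric form of G\"odel's theorem}, Indag. Math. 12 (1950), 244--246.

\bibitem{Kremer} P.~Kremer, \emph{On the complexity of propositional quantification in intuitionistic logic}, J. Symbolic Logic 62 (1997), 529--544.

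\bibitem{KD} N.~R. Krishnaswami and D.~Dreyer, \emph{Internalizing relational parametricity in the extensional calculus of constructions}, CSL 2013.

\bibitem{Lob} M.~H. L\"ob, \emph{Embedding first order predicate logic in fragments of intuitionistic logic}, J. Symbolic Logic 41 (1976), 705--718.

\bibitem{MMMS} A.~R. Meyer, J.~C. Mitchell, E.~Moggi and R.~Statman, \emph{Empty types in polymorphic lambda calculus}, POPL 1987.

\bibitem{OS} M.~Okada and P.~J. Scott, \emph{A note on rewriting theory for uniqueness of iteration}, Theory Appl. Categ. 6 (1999), 47--64.

\bibitem{PT} P.~Pistone and L.~Tranchini, \emph{The Yoneda reduction of polymorphic types}, CSL 2021.

\bibitem{PA} G.~Plotkin and M.~Abadi, \emph{A logic for parametric polymorphism}, TLCA '93, LNCS 664, Springer, 1993.

\bibitem{Reynolds} J.~C. Reynolds, \emph{Types, abstraction and parametric polymorphism}, Information Processing 83, North-Holland, 1983.

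\bibitem{Scherer} G.~Scherer, \emph{Deciding equivalence with sums and the empty type}, POPL 2017; arXiv:1610.01213.

\bibitem{SU} M.~H. S{\o}rensen and P.~Urzyczyn, \emph{A syntactic embedding of predicate logic into second-order propositional logic}, Notre Dame J. Form. Log. 51 (2010), 457--473.

\bibitem{TPP} L.~Tranchini, P.~Pistone and M.~Petrolo, \emph{The naturality of natural deduction}, Studia Logica 107 (2019), 195--231.

\bibitem{Wadler} P.~Wadler, \emph{Theorems for free!}, FPCA 1989.

\end{thebibliography}

\end{document}
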